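# Semiample perturbations of log canonical pairs: fourfolds, minimal models and mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a log canonical pair and $D$ a semiample divisor. Tanaka and Lee showed that $(X,\Delta+D')$ is log canonical for some effective $D'\sim_{\mathbb Q}D$, provided that $X$ is projective over a field and the pair has a log resolution. We remove the resolution hypothesis in dimension four. In every dimension we remove it for all pairs reached from a log smooth pair by the minimal model program. These results need neither projectivity nor a ground field: they hold over $\mathbb Z$ and over excellent semilocal rings. In characteristic $p$ we also prove an estimate valid for every log canonical pair, and the perturbation theorem for all sharply $F$-pure pairs. Over a general excellent base the statement is false.

## 1. Introduction

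Call a ring $R$ *admissible* if $R=\mathbb Z$, or if $R$ is an excellent semilocal ring with a dualizing complex. All fields and all complete Noetherian local rings are admissible.

A *pair* $(X,\Delta)$ over $R$ consists of a normal integral scheme $X$, separated and of finite type over $R$, and an $\mathbb R$-divisor $\Delta$ with $K_X+\Delta$ $\mathbb R$-Cartier. We do not require $\Delta\ge0$. We write $A_{X,\Delta}(E)$ for the log discrepancy of a prime divisor $E$ over $X$. The pair is *lc* (resp. *klt*) if all log discrepancies are nonnegative (resp. positive).

Let $\mathbb K\in\{\mathbb Q,\mathbb R\}$. A $\mathbb K$-divisor $D$ is *semiample* if $D\sim_{\mathbb K}\sum a_iL_i$, where $a_i\in\mathbb K_{\ge0}$ and the $L_i$ are globally generated Cartier divisors. We study the following property of an lc pair.

> **(P)** For every semiample $\mathbb K$-divisor $D$ and every $0<\epsilon<1$, there is an effective $D'\sim_{\mathbb K}D$ with
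> $$A_{X,\Delta+D'}(E)\ge(1-\epsilon)A_{X,\Delta}(E)\quad\text{for all }E\text{ over }X.$$

Then $(X,\Delta+D')$ is lc with the same lc places as $(X,\Delta)$. In particular, it is klt if $(X,\Delta)$ is.

### Previous results

Tanaka [Ta17, Theorem 1] constructed lc and klt perturbations for projective pairs with a log resolution, over an $F$-finite field containing an infinite perfect field. Das [Das, Theorem 3.1] removed $F$-finiteness. The strongest result known to me is due to Lee [Lee, Theorem 1.2]: property (P) holds for projective lc pairs over any field, *assuming a projective log resolution*. In positive characteristic this is unconditional only in dimension at most three.

Without resolutions, Tanaka [Ta24] obtains perturbations after a transcendental base change. Over local rings, Bertini theorems are known for ample divisors in mixed characteristic [BMP+], and for semiample divisors in equal characteristic zero [LM].

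### New results

An *snc pair* $(Y,B)$ is a pair with $Y$ regular and $B$ a reduced simple normal crossing divisor. A *log resolution* of $(X,\Delta)$ will mean a proper birational morphism $Y\to X$, with $(Y,B)$ snc, such that $B$ contains the support of the crepant pullback $\Delta_Y$. We replace this by a weaker notion, in which no morphism is required.

**Definition.** An *snc minorant* of $(X,\Delta)$ is an snc pair $(Y,B)$, birational to $X$ over $R$, such that every divisor $E$ over $X$ has a centre on $Y$ and satisfies $A_{Y,B}(E)\le A_{X,\Delta}(E)$.

A log resolution of an lc pair is an snc minorant, because $\Delta_Y\le B$.

**Theorem A.** *Let $(X,\Delta)$ be an lc pair over an admissible ring. Suppose that every non-closed point of $X$ has an open neighbourhood on which the pair has an snc minorant. Let $L$ be a globally generated Cartier divisor. Then there are constants $d\ge1$ and $C$, and effective Cartier divisors $H_m\sim mdL$ for all $m\ge2$, such that*
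$$\operatorname{ord}_E H_m\le C\,A_{X,\Delta}(E)\quad\text{for all }m\text{ and all }E\text{ over }X.$$
*In particular, (P) holds.*

**Corollary B.** *An lc pair $(X,\Delta)$ over an admissible ring satisfies (P) in each of the following cases.*

1. *$\dim X\le4$.*
2. *The pair has a log resolution outside finitely many closed points.*
3. *There are an lc pair $(X_0,\Delta_0)$ with a log resolution and a birational map $X_0\dashrightarrow X$ of proper schemes over some $R$-scheme of finite type, such that $A_{X_0,\Delta_0}\le A_{X,\Delta}$.*

By the negativity lemma (see [KM, Lemma 3.38]), case (3) includes every pair obtained from a log smooth lc pair by flips, flops and divisorial contractions. Such pairs are not known to have log resolutions in general.

In positive characteristic we also have an estimate with no hypothesis beyond log canonicity.

**Theorem C.** *Let $(X,\Delta)$ be an lc pair over a field $k$ of characteristic $p>0$. Let $\Sigma$ be the closed set of points having no neighbourhood with a log resolution; it has codimension at least four. Let $L$ be a globally generated Cartier divisor. There is a constant $C$ such that, for all $m\gg0$, some effective Cartier divisor $H\sim mL$ satisfies*
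$$\operatorname{ord}_EH\le C\big(A_{X,\Delta}(E)+\operatorname{ord}_E\mathcal I_\Sigma\big)\quad\text{for all }E\text{ over }X.$$
*Moreover, (P) holds whenever $\mathcal I_\Sigma$ has positive log canonical threshold outside finitely many closed points.*

*If $k$ is $F$-finite, one may remove from $\Sigma$ the open set where $\Delta$ is effective and the pair is sharply $F$-pure.*

For example, (P) holds if $(X,\Delta+G)$ is lc for some effective $\mathbb Q$-Cartier divisor $G$ whose support contains $\Sigma$.

**Theorem D.** *Let $X$ be a normal variety over an $F$-finite field, $\Delta\ge0$ an $\mathbb R$-divisor, and $D$ a semiample $\mathbb K$-divisor. If $(X,\Delta)$ is sharply $F$-pure (resp. strongly $F$-regular), then so is $(X,\Delta+D')$ for some effective $D'\sim_{\mathbb K}D$.*

The corresponding results [Ta17, Propositions 2 and 3] assume that $X$ is regular and projective and that the field contains an infinite perfect field. In the $F$-pure case they also assume that $\Delta$ has snc support.

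Some restriction on the base ring is necessary.

**Theorem E.** *There are an excellent Dedekind $\mathbb Q$-algebra $R$ and a globally generated divisor $D$ on $X=\operatorname{Spec}R$ such that $(X,D')$ is not lc for any effective $D'\sim_{\mathbb R}D$.*

I do not prove (P) for every lc pair of dimension at least five.

The idea of adding many members of a linear system, only boundedly many of which pass through any point, is Tanaka's. For Theorem A we implement it with explicit resultants, and we replace his Frobenius argument by a multiplicity estimate valid in all characteristics.

## 2. Orders of vanishing on snc pairs

Centres of divisors are regarded as scheme-theoretic points. For a local function or section $h$ at a point $z$ of a Noetherian scheme $Z$, put $\nu_z(h)=\sup\{a:h\in\mathfrak m_z^a\}$. We use three facts.

* **(O1)** The order does not decrease under pullback by any morphism, and it is preserved by étale pullback.
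* **(O2)** If $Z$ is regular, then $\nu_z$ is additive on products, and $\nu_z\le\nu_{z_0}$ whenever $z$ specializes to $z_0$ [Nag, (38.3)].
* **(O3)** If $Z$ is regular, integral and excellent, and $h\ne0$, then $\nu_z(h)$ is bounded on $Z$.

To see (O3), take $t\in Z$ and put $a=\nu_t(h)$. Near $t$, the closure of $t$ is regular, with ideal $I$, and $h$ gives a nowhere vanishing section of $I^a/I^{a+1}$. So $\nu_z(h)=a$ on a dense open subset of this closure. Now use Noetherian induction.

We also use Gabber's local uniformization theorem [ILO, Exposé VII, Théorème 1.1], in the following form.

* **(G)** Let $Z$ be integral, Noetherian and excellent. There is a morphism $Z'\to Z$ of finite type such that $Z'$ is regular, every component of $Z'$ dominates $Z$, and every specialization $z\rightsquigarrow z_0$ in $Z$ is the image of one in $Z'$. In particular, $Z'\to Z$ is surjective.

Gabber's theorem gives a regular covering for the alteration topology. The statement about specializations follows because it holds for Zariski coverings and for proper surjections.

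The *strata* of an snc pair $(Y,B)$ are $Y$ and the irreducible components of intersections of components of $B$.

**Lemma 2.1.** *Let $(Y,B)$ be snc, let $E$ be a divisor over $Y$ with centre $y$, and let $Z$ be the smallest stratum through $y$. If $h\in\mathcal O_{Y,y}$ and $\nu_y(h|_Z)\le\mu<\infty$, then*
$$\operatorname{ord}_E(h)\le\mu\,A_{Y,B}(E).$$

*Proof.* Put $v=\operatorname{ord}_E$ and $O=\mathcal O_{Y,y}$, and replace $Y$ by $\operatorname{Spec}O$.

First suppose that $B=0$. Finitely many blow-ups of successive centres extract $E$ [Ko13, Lemma 2.22], and we use induction on their number. If $c:=\dim O$ equals $1$, then $v=\nu_y$ and $A_Y(E)=1$.

If $c\ge2$, let $Y_1$ be the blow-up of $y$, and let $t$ define the exceptional divisor at the centre $y_1$ of $E$. Write $h=t^{\mu_0}h_1$ with $\mu_0=\nu_y(h)\le\mu$. On the exceptional projective space, $h_1$ is given by a nonzero form of degree $\mu_0$. Hence $\nu_{y_1}(h_1)\le\mu$. By induction,
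$$v(h)\le\mu\big(v(t)+A_{Y_1}(E)\big)\le\mu\big((c-1)v(t)+A_{Y_1}(E)\big)=\mu A_Y(E).$$

In general, let $x_1,\dots,x_r$ define the components of $B$. For a positive integer $a$ invertible in $O$, put
$$O'=O[t_1,\dots,t_r]/(t_i^a-x_i),\qquad Y'=\operatorname{Spec}O',\qquad B'=\operatorname{div}(t_1\cdots t_r).$$
The ring $O'$ is regular local and $O'/(t_1,\dots,t_r)=\mathcal O_{Z,y}$. So $h$ has order at most $\mu$ in $O'$.

Let $E'$ be a divisor over $Y'$ lying over $E$, with ramification index $e$. The divisor $K_{Y'}+B'$ is the pullback of $K_Y+B$, and the field extension is tamely ramified at $E$. The Hurwitz formula therefore gives $A_{Y',B'}(E')=eA_{Y,B}(E)$. By the first case,
$$e\,v(h)\le\mu A_{Y'}(E')=e\mu\Big(A_{Y,B}(E)+\frac1a\sum_i v(x_i)\Big).$$
Divide by $e$ and let $a\to\infty$. ∎

The next lemma is the part of resolution of indeterminacies that we need.

**Lemma 2.2.** *Let $(Y,B)$ be snc and let $\psi:Y\dashrightarrow\mathbb P^n_R$ be a rational map. There is a proper crepant birational morphism of snc pairs $(Y',B')\to(Y,B)$ such that $\psi$ is defined at the generic point of every stratum of $(Y',B')$.*

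*Proof.* We only blow up intersections of two boundary components, taking the reduced total transform as the new boundary. These blow-ups are crepant.

We first recall the usual principalization argument for monomial ideals (compare [Gow]). Given an integral divisor $\sum a_iB_i$, call $(i,j)$ *bad* if $B_i\cap B_j\neq\emptyset$ and $a_i>0>a_j$. Blow up $B_i\cap B_j$ for a bad pair maximizing $a_i-a_j$. This separates $B_i$ from $B_j$. The new components have coefficient $a_i+a_j$, and every new bad pair has a difference strictly below that maximum. So finitely many blow-ups remove all bad pairs. Consequently, any finite set of divisors supported on $B$ can be made locally totally ordered.

Let $\eta$ be the generic point of a stratum, and let $(O,\mathfrak m)$ be its local ring. The equations $x_1,\dots,x_r$ of the boundary components through $\eta$ generate $\mathfrak m$. We claim that every nonzero $f\in O$ is a finite sum $\sum u_Ix^I$ of distinct monomials with unit coefficients.

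Indeed, expand $f$ $\mathfrak m$-adically as $\sum c_Ix^I$ with $c_I\in O^\times\cup\{0\}$. Let $J$ be the ideal generated by the monomials that occur. Then $f\in J$ by Krull's intersection theorem. For $a\gg0$, the ideal $J$ is generated by occurring monomials of degree less than $a$, and $J\cap\mathfrak m^a\subset\mathfrak mJ$ by Artin–Rees. The remainder $f-\sum_{|I|<a}c_Ix^I$ can then be absorbed into the unit coefficients. This proves the claim.

For each $\eta$, write $\psi=(f_0:\dots:f_n)$ with $f_i\in\mathcal O_{Y,\eta}$, and expand the nonzero $f_i$ in this way. Each monomial determines a divisor supported on $B$. Choose $Y'$ on which all these divisors are locally totally ordered.

The generic point $\eta'$ of a stratum of $Y'$ lies over some such $\eta$. The blow-up charts over $\operatorname{Spec}O$ have the form $\operatorname{Spec}O[x'_1,\dots,x'_r]$, where the $x'_i$ form a basis of the group of Laurent monomials in $x$. Those $x_i'$ which are units at $\eta'$ have algebraically independent residues over $\kappa(\eta)$. Hence distinct Laurent monomials which are units at $\eta'$ have linearly independent residues over $\kappa(\eta)$.

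At $\eta'$, some monomial $x^{I_0}$, occurring say in $f_j$, divides all the monomials occurring in $f_0,\dots,f_n$. So all $f_i/x^{I_0}$ are regular at $\eta'$. By linear independence, $f_j/x^{I_0}$ is a unit there. ∎

## 3. Hypersurfaces of large degree and bounded order

Fix $n\ge1$ and put
$$P(x;s,t)=\sum_{i=0}^n x_is^{n-i}t^i.$$
A *pencil* of degree $d\ge1$ over $R$ will mean two forms $u,w\in R[s,t]$ of degree $d$ with no common zero on $\mathbb P^1_R$. For $m\geq2$, define
$$Q_m=u^m-uw^{m-1}-w^m,\qquad G_m(x)=\operatorname{Res}_{s,t}(Q_m,P).$$
Then $G_m\in R[x_0,\dots,x_n]$ is a form of degree $md$, and its formation commutes with base change.

**Lemma 3.1.** *Over every algebraically closed field over $R$, the form $Q_m$ is nonzero, has no zero on $\{w=0\}$, and has no zero of multiplicity greater than $2d$.*

*Proof.* For $q(T)=T^m-T-1$ we have $Tq'-mq=(m-1)T+m$. This is a nonzero polynomial of degree at most one in every characteristic. So every root of $q$ has multiplicity at most two.

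Now $Q_m=\prod_\theta(u-\theta w)$, where $\theta$ runs over the roots of $q$ with multiplicity. Each factor is a nonzero form of degree $d$. At any of its zeros we have $w\ne0$ and $\theta=u/w$. The lemma follows. ∎

**Proposition 3.2.** *Let $R$ be admissible, $Z$ an $R$-scheme of finite type, and $\psi:Z\to\mathbb P^n_R$ an $R$-morphism. There are a pencil and a constant $C_0$ such that*
$$\nu_z(\psi^*G_m)\le C_0\quad\text{for all }z\in Z\text{ and all }m\ge2.$$

*Proof.* By (O1), we may replace $Z$ by a finite disjoint union of integral affine schemes of finite type surjecting onto it. We may then replace each of these by the normalization of a projective closure of the graph of $\psi$. So assume that $Z$ is normal and projective over $R$.

**Case 1: $R$ is a field or $\mathbb Z$.** Choose an embedding $Z\subset\mathbb P^a\times\mathbb P^n$ compatible with $\psi$, and follow it by the Segre embedding. By Bézout's theorem, the irreducible components of all geometric fibres of $Z$ have degree at most some $b$.

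*There is a closed subset $T\subset Z$, finite over $R$, which meets every irreducible component of every geometric fibre.* For a single fibre, it suffices to choose a closed point on each irreducible component. It remains to treat almost all fibres of a component $Z_1$ flat over $\mathbb Z$. Since $Z_1$ is normal, the morphism $Z_1\to\operatorname{Spec}H^0(Z_1,\mathcal O)$ has geometrically irreducible generic fibre. So all but finitely many of its fibres are geometrically irreducible. The closure of a closed point of the generic fibre meets all of them.

Let $W\subset\mathbb P^1_R$ be the image of
$$\{(z,\alpha)\in T\times_R\mathbb P^1_R:P(\psi(z);\alpha)=0\}.$$
It is closed and finite over $R$. Hence it lies in the zero scheme $W_0$ of a form $w_0$ of positive degree which is nonzero on every fibre.

The scheme $W_0$ is finite over $R$, so its Picard group is finite. For $R=\mathbb Z$ this is the finiteness of class groups of orders, used here as in [GLL]. By Serre vanishing, for a suitable large multiple $d$ of $\deg w_0$ there is a form $u$ of degree $d$ vanishing nowhere on $W_0$. Put $w=w_0^{d/\deg w_0}$. This gives a pencil with $W\subset\{w=0\}$.

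We show that any pencil with this property works. Let $z\in Z$. Pass to the geometric fibre over an algebraic closure of $\kappa(z)$. Let $V$ be a reduced irreducible component through the resulting rational point $\bar z$. Up to a nonzero constant,
$$G_m=\prod_{j=1}^{md}P(x;\alpha_j),$$
where the $\alpha_j$ are the zeros of $Q_m$.

No factor vanishes identically on $V$, because $V$ meets $T$ and $\alpha_j\notin W$. The binary form $P(\psi(\bar z);s,t)$ is nonzero of degree $n$. So, by Lemma 3.1, at most $2dn$ factors vanish at $\bar z$. Let $G'$ be their product.

If $\dim V=0$, no factor vanishes at $\bar z$. Otherwise, cutting by general hyperplanes through $\bar z$ gives an integral curve $\Gamma\subset V$ through $\bar z$, of degree at most $b$, on which $G'$ is not identically zero. On the normalization of $\Gamma$, the divisor of $G'$ has degree at most $2dnb$. By (O1), $\nu_z(\psi^*G_m)\le2dnb$.

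**Case 2: $R$ is semilocal.** Let $k_1,\dots,k_r$ be the residue fields at the maximal ideals. Choose $Z'\to Z$ by applying (G) to each component. Apply Case 1 to each $Z'\otimes_Rk_i$.

Replacing a pencil $(u,w)$ by $(u^a,w^a)$ preserves the condition $W\subset\{w=0\}$. So we may assume that these $r$ pencils have the same degree. Lift them simultaneously to forms $u,w$ over $R$. The lifts have no common zero, since $\mathbb P^1_R\to\operatorname{Spec}R$ is closed.

Every $z\in Z$ specializes to a point $z_0$ of a closed fibre, say the one over $k_i$. Lift this specialization to $z'\rightsquigarrow z_0'$ in $Z'$. Suppressing pullbacks, (O1) and (O2) give
$$\nu_z(G_m)\le\nu_{z'}(G_m)\le\nu_{z'_0}(G_m)\le\nu_{z_0'}\big(G_m|_{Z'\otimes k_i}\big).$$
The right side is bounded by Case 1. ∎

## 4. Proofs of Theorem A and Corollary B

### Proof of Theorem A

Choose generating sections of $L$, giving $\varphi:X\to\mathbb P^n_R$ with $n\geq1$. Finitely many open sets with snc minorants cover all non-closed points of $X$. The complement $F$ of their union is closed and consists of closed points, so it is finite.

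**Step 1: construction of $H_m$.** By Lemma 2.2, we may assume that on each minorant $(Y,B)$ the rational map $\varphi$ is defined at the generic point of every stratum.

Since $Y$ is locally factorial, it has a finite cover by affine charts $\operatorname{Spec}S$ on which
$$\varphi=(f_0:\dots:f_n),\qquad f_i\in S,$$
and $\mathfrak b=(f_0,\dots,f_n)$ vanishes only where $\varphi$ is undefined. Thus $\mathfrak b\mathcal O_Z\ne0$ for every stratum $Z$ of the chart.

Apply (G) to the blow-up of $\mathfrak b\mathcal O_Z$ and pass to a finite open cover. We obtain a surjection $\widetilde Z\to Z$ of finite type, with $\widetilde Z$ regular and $\mathfrak b\mathcal O_{\widetilde Z}=(\beta)$, where $\beta$ is nonzero on every component. The functions $f_i/\beta$ define a morphism $\widetilde Z\to\mathbb P^n_R$.

Apply Proposition 3.2 to the disjoint union of $X$, the reduced scheme $F$, and all the finitely many $\widetilde Z$. The section $\varphi^*G_m$ is then nonzero, and it vanishes at no point of $F$. Let $H_m\sim mdL$ be its divisor. By (O3), there is a constant $C_1$ bounding all $\nu_z(\beta)$. Put
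$$C=C_0+2dnC_1.$$

**Step 2: reduction to a factor of bounded degree.** Fix $m$ and $E$. Let $v=\operatorname{ord}_E$, with valuation ring $V$. If the centre of $E$ lies in $F$, then $v(H_m)=0\le CA_{X,\Delta}(E)$.

Otherwise, $E$ has a centre $y$ in a chart of a minorant $(Y,B)$, and $A_{Y,B}(E)\le A_{X,\Delta}(E)$. Choose $j$ with $v(f_j)$ minimal and put $\xi=(f_i/f_j)_i\in V^{n+1}$. Then
$$v(H_m)=v(G_m(\xi)).$$

Over the separable closure of $\kappa(y)$, the form $Q_m$ is a product of pairwise coprime forms, each having a single geometric zero. By Lemma 3.1, each has degree at most $2d$. By Hensel's lemma, this factorization lifts to a factorization $Q_m=\prod_\lambda Q^{(\lambda)}$ on an affine étale neighbourhood $(Y',y')$ of $y$ in the chart. Hence
$$G_m=\prod_\lambda G^{(\lambda)},\qquad G^{(\lambda)}=\operatorname{Res}(Q^{(\lambda)},P).$$

Let $B'$ be the pullback of $B$. Étale base change gives a divisor $E'$ over $Y'$, with centre $y'$, whose valuation $v'$ extends $v$. It satisfies $A_{Y',B'}(E')=A_{Y,B}(E)$.

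We have $v'(G^{(\lambda)}(\xi))>0$ only if the reductions of $Q^{(\lambda)}$ and $P(\xi;s,t)$ have a common zero. The latter reduction is a nonzero form of degree $n$, so this happens for at most $n$ indices $\lambda$. Let $G'$ be the product of the corresponding $G^{(\lambda)}$. Its degree $a$ is at most $2dn$, and
$$v(H_m)=v'(G'(\xi))\le v'(G'(f)).\tag{4.1}$$

**Step 3: the estimate.** Let $Z$ be the smallest stratum of the chart through $y$, and put $Z'=Z\times_YY'$. Choose a point $z'$ over $y'$ in the regular scheme $\widetilde Z\times_YY'$. Let $z$ be its image in $\widetilde Z$.

At $z'$ we have $G'(f)=\beta^aG'(f/\beta)$, and $G'(f/\beta)$ divides $G_m(f/\beta)$. By (O1) and (O2),
$$\nu_{y'}\big(G'(f)|_{Z'}\big)\le a\,\nu_z(\beta)+\nu_z\big(G_m(f/\beta)\big)\le C.$$
Lemma 2.1 and (4.1) now give
$$v(H_m)\le C\,A_{Y',B'}(E')\le C\,A_{X,\Delta}(E).$$

**Step 4: property (P).** Given $D\sim_{\mathbb K}\sum a_iL_i$, construct $H_{i,m}\sim md_iL_i$ as above and set
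$$D'=\sum_i\frac{a_i}{md_i}H_{i,m}\sim_{\mathbb K}D.$$
Then $\operatorname{ord}_ED'\le(C'/m)A_{X,\Delta}(E)$, with $C'$ independent of $m$ and $E$. Take $m\ge C'/\epsilon$. ∎

For Corollary B we need one more lemma.

**Lemma 4.1.** *If $\dim\mathcal O_{X,x}\le3$, then $(X,\Delta)$ has a log resolution over a neighbourhood of $x$.*

*Proof.* Every reduced separated quasi-excellent Noetherian scheme of dimension at most three has a proper resolution [CP, Theorem 1.1]. Apply this to $\operatorname{Spec}\mathcal O_{X,x}$. The support of the crepant boundary on the resolution has dimension at most two. Embedded resolution for subschemes of dimension at most two in regular excellent schemes [CJS] makes its total transform an snc divisor. We obtain a log resolution over $\operatorname{Spec}\mathcal O_{X,x}$.

It extends to a proper birational morphism $Y\to U$, where $U$ is a neighbourhood of $x$, and we extend its boundary by taking the closure. By excellence, the locus where $Y$ is not regular or the boundary is not snc is closed. Its image is closed and does not contain $x$. The same holds for the image of any additional component of $\Delta_Y$. Remove these images from $U$. ∎

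### Proof of Corollary B

If $\dim X\le4$, every non-closed point has a local ring of dimension at most three. So (1) follows from Lemma 4.1 and Theorem A. Case (2) is immediate from Theorem A.

In case (3), let $(Y,B)$ be a log resolution of $(X_0,\Delta_0)$. By the valuative criterion of properness, every divisor over $X$ has a centre on $Y$. Also $A_{Y,B}\le A_{X_0,\Delta_0}\le A_{X,\Delta}$. So $(Y,B)$ is an snc minorant of $(X,\Delta)$. ∎

## 5. Proofs of Theorems C and D

Let $q>1$ be a power of $p$. An additive map $\phi$ is *$q^{-1}$-linear* if $\phi(a^qb)=a\phi(b)$. An ideal $I$ is *compatible* if $\phi(I)\subset I$. We recall two facts for varieties over an $F$-finite field.

First, if $\phi$ is surjective, then compatible ideals are radical, their minimal primes are compatible, and there are only finitely many compatible primes [Sch, §5].

Second, a nonzero $q^{-1}$-linear map on the function field defines a $\mathbb Q$-divisor $\Delta_\phi$ on each normal model, with $(q-1)(K+\Delta_\phi)\sim0$. These pairs are crepant to one another, and $\phi$ preserves the structure sheaf exactly when $\Delta_\phi\ge0$. The map $\phi^l(h\,\cdot)$ has divisor $\Delta_\phi+\operatorname{div}(h)/(q^l-1)$. See [BS].

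Write $A_\phi$ for the log discrepancy of these pairs. For $v=\operatorname{ord}_E$ we have the standard inequality (compare [HW] and [Can])
$$v(r)\le(q^l-1)A_\phi(E)+q^l\,v(\phi^l(r)).\tag{5.1}$$
Indeed, write $\phi=\Phi(c\,\cdot)$, where $\Phi$ generates the module of $q^{-1}$-linear maps of the valuation ring. Then $v(c)=(q-1)(1-A_\phi(E))$. Since $\Phi$ preserves the valuation ring, $qv(\Phi(r))\ge v(r)-(q-1)$. This proves the case $l=1$, and iteration gives the rest.

**Proposition 5.1.** *Let $S$ be a domain of finite type over an $F$-finite field $k$. Let $\phi:S\to S$ be $q^{-1}$-linear and surjective on $S_g$, where $g\ne0$. Let $f_0,\dots,f_n\in S$ generate the unit ideal, and put $P(T)=\sum f_iT^i$.*

*There are integers $l,M\ge1$ and a finite set $W\subset\overline{\mathbb F}_p$ with the following property. If $Q\in\mathbb F_p[T]$ is monic and separable with no root in $W$, then*
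$$g^M\in\phi^l(hS),\qquad\text{where }h=\prod_{Q(\alpha)=0}P(\alpha)\in S.$$

*Proof.* Let $W$ consist of those $\alpha$ whose minimal polynomial over $\mathbb F_p$ has a common root with $P\bmod\mathfrak p$, for some compatible prime $\mathfrak p$ of $S_g$. Each $P\bmod\mathfrak p$ is nonzero, so $W$ is finite.

Write $P(T_1)\cdots P(T_n)=\sum_Ic_IT^I$. For $j\ge0$, let $J_j\subset S[T_1,\dots,T_n]$ be the ideal generated by
$$\sum_I\phi^j(rc_I)^{q^j}\,T^I\qquad(r\in S).$$
Choose $l\ge1$ with $\sum_{j\ge0}J_j=\sum_{j\le l}J_j$.

Let $\alpha=(\alpha_1,\dots,\alpha_n)\in(\overline{\mathbb F}_p\setminus W)^n$. Let $\mathbb F$ be any finite field containing the $\alpha_i$, and put $S'=S\otimes_{\mathbb F_p}\mathbb F$. Extend $\phi$ by $\phi(a\otimes c)=\phi(a)\otimes c^{1/q}$. Set
$$h_\alpha=\prod_iP(\alpha_i),\qquad I_j=\phi^j(h_\alpha S').$$
The specialization $J_j(\alpha)\subset S'$ is the Frobenius power $I_j^{[q^j]}$.

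The ideal $\sum_jI_jS'_g$ is compatible and contains $h_\alpha$. If it were proper, a compatible prime of $S'_g$ would contain some $P(\alpha_i)$. Its contraction to $S_g$ would be compatible, forcing $\alpha_i\in W$. Hence $\sum_jI_jS'_g=S'_g$.

By the choice of $l$, at each prime of $S_g'$ some $I_j$ with $j\le l$ is the unit ideal. Then so is $I_l=\phi^{l-j}(I_j)$, by surjectivity. Thus $g\in\sqrt{J_l(\alpha)}$.

The ring $S'$ is a product of rings $S\otimes_kk'$, with $k'$ a field. In a fixed presentation of $S$, the ideals $J_l(\alpha)$ have generators of degree bounded independently of $\alpha$ and $\mathbb F$. The exponent in the Nullstellensatz is bounded in terms of these degrees and the number of variables [Ko88]. So there is a uniform $M$ with
$$g^M\in J_l(\alpha)\subset\phi^l(h_\alpha S').$$

Now take $Q$ as in the statement. Let $\mathbb F$ contain its roots and at least one element outside $W$. At any prime of $S'$, at most $n$ of the factors of $h$ vanish, since $P$ remains a nonzero polynomial of degree at most $n$. So, locally, $h$ divides some $h_\alpha$. It follows that
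$$g^M\in\phi^l(hS')=\phi^l(hS)S'.$$
Faithful flatness finishes the proof. ∎

### Proof of Theorem C

The assertion about codimension is Lemma 4.1. Let $s_0,\dots,s_n$ generate $L$. For a monic irreducible $Q\in\mathbb F_p[T]$ of degree $m$, let $H$ be the zero divisor of
$$\prod_{Q(\alpha)=0}\Big(\sum_is_i\alpha^i\Big)\in H^0(X,mL).$$
For $m\gg0$, the roots of $Q$ avoid any given finite subset of $\overline{\mathbb F}_p$. Therefore this section is nonzero, and $H$ avoids any given finite set of points.

Cover $X$ by finitely many affine open sets $X_0$ trivializing $L$. Cover each $X_0\setminus\Sigma$ by finitely many principal open sets $(X_0)_g$ of one of two kinds:

* there is a log resolution $(Y,B)$ over $(X_0)_g$; or
* for the $F$-finite variant, the pair is sharply $F$-pure on $(X_0)_g$. In this case put $Y=(X_0)_g$ and $B=\Delta|_Y$.

In both cases $B\ge\Delta_Y$.

**Suppose first that $k$ is $F$-finite.** Then $(Y,B)$ is sharply $F$-pure. By Nagata compactification, extend $Y$ to a normal proper birational $X_0$-scheme $\overline Y$ with $\overline Y_g=Y$. Cover $\overline Y$ by finitely many affine charts $\operatorname{Spec}S$.

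Sharp $F$-purity on the affine scheme $\operatorname{Spec}S_g$ gives, for some $q$, a surjective $q^{-1}$-linear map $\phi$ with $\Delta_\phi\ge B$. Replace $\phi$ by $\phi(g^a\,\cdot)$ with $a\gg0$. Then on all of $\operatorname{Spec}S$ we have
$$\Delta_\phi\ge0\qquad\text{and}\qquad\Delta_\phi\ge\Delta_{\overline Y}.$$
Thus $\phi(S)\subset S$, the map is still surjective on $S_g$, and $A_\phi(E)\le A_{X,\Delta}(E)$ for every $E$ centred on the chart.

Apply Proposition 5.1 to each of these finitely many charts. For $m\gg0$, the local equation $h$ of $H$ satisfies $g^M=\phi^l(hr)$ for some $r\in S$. By (5.1),
$$\operatorname{ord}_EH\le(q^l-1)A_{X,\Delta}(E)+q^lM\operatorname{ord}_E(g).\tag{5.2}$$
Every $E$ centred on $X_0$ has a centre on $\overline Y$. So, for each $g$, it satisfies (5.2) for one of finitely many triples $(q,l,M)$ independent of $m$. The proof of (5.2) did not use log canonicity along $\Sigma$.

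**Now let $k$ be arbitrary.** Following Lee, we use the $\Gamma$-construction. For a scheme of finite type over $k$, it provides a purely inseparable extension $k'/k$, with $k'$ $F$-finite, which preserves the regular and normal loci [Mur, Theorem A]. Apply it to the disjoint union of $X$ and all strata of the chosen log resolutions. Then $X'=X_{k'}$ is normal, and the pairs $(Y_{k'},B_{k'})$ are snc. Their boundaries still dominate the crepant boundaries, since dualizing sheaves commute with field extension. So (5.2) holds for the base-changed pair $(X',\Delta')$.

Given $E$, normalize the base change of a model containing it, and let $E'$ be the divisor above $E$. Let $e$ be the ramification index and $c\ge0$ the coefficient of $E'$ in the conductor. Duality for the normalization gives
$$A_{X',\Delta'}(E')=eA_{X,\Delta}(E)-(e-1)-c\le eA_{X,\Delta}(E);$$
see [Lee, proof of Lemma 2.4]. Dividing (5.2) for $E'$ by $e$ proves (5.2) for $E$.

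**Conclusion.** On each $X_0$, the chosen functions $g$ generate an ideal containing a power $\mathcal I_\Sigma^{\,b}$. For a given $E$, choose $g$ of minimal order. Then $\operatorname{ord}_E(g)\le b\operatorname{ord}_E\mathcal I_\Sigma$. Since $A_{X,\Delta}\ge0$, the required estimate follows from (5.2).

Finally, suppose that $A_{X,\Delta}(E)\ge\delta\operatorname{ord}_E\mathcal I_\Sigma$, with $\delta>0$, for all $E$ centred outside a finite set $F$ of closed points. For $m\gg0$, the divisor $H$ avoids $F$. Hence
$$\operatorname{ord}_EH\le C(1+\delta^{-1})A_{X,\Delta}(E)$$
for all $E$. Property (P) follows as in Step 4 of Section 4. ∎

### Proof of Theorem D

By adding one summand at a time, we may assume that $D=aL$ with $L$ globally generated. Cover $X$ by finitely many affine open sets trivializing $L$, each carrying a surjective map $\phi$ with $\Delta_\phi\ge\Delta$. Take $H\sim mL$ as above, with $m\gg0$.

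Proposition 5.1 with $g=1$ shows that $\phi^l(h\,\cdot)$ is surjective. Its divisor is at least $\Delta+H/(q^l-1)$. So $(X,\Delta+cH)$ is sharply $F$-pure for some rational $c>0$ independent of $m$. Take $D'=(a/m)H$ with $a/m<c$.

In the strongly $F$-regular case, first enlarge $\Delta$ slightly to a $\mathbb Q$-divisor with the same property. Then use the following fact [SZ, §2]: if $(X,\Delta)$ is strongly $F$-regular and $(X,\Delta+\Gamma)$ is sharply $F$-pure, with $\Gamma\ge0$, then $(X,\Delta+t\Gamma)$ is strongly $F$-regular for $0\le t<1$. ∎

## 6. Proof of Theorem E

We use the classical method of building Dedekind domains from towers with prescribed splitting of primes.

Let $R_0=\mathbb Q[x,y]/(y^2-x^3+2)$. Its Picard group is the group of rational points of the corresponding elliptic curve, and $P_*=(3,5)$ has infinite order. Choose a homomorphism $\lambda:\operatorname{Pic}R_0\to\mathbb R$ with $\lambda(P_*)=2$. Enumerate the maximal ideals of $R_0$ as $P_1,P_2,\dots$, and choose integers
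$$n_j\ge\max\{2,\;2^j|\lambda(P_j)|\}.$$

Put $K_0=\operatorname{Frac}R_0$. Inductively, let $R_j$ be the integral closure of $R_{j-1}$ in an extension $K_j/K_{j-1}$ of degree $n_j$ such that:

* every prime of $R_{j-1}$ over $P_j$ is totally ramified;
* every prime of $R_{j-1}$ over $P_1,\dots,P_{j-1}$ is inert.

Such an extension exists. The residue fields are number fields, so they admit irreducible polynomials of every degree. By the Chinese remainder theorem, there is a monic polynomial of degree $n_j$ which is Eisenstein at the first set of primes and irreducible modulo each prime in the second.

Put $R=\bigcup_jR_j$. The primes of $R$ over $P_j$ are the extensions of the finitely many primes of $R_j$ over $P_j$. Each corresponding localization is a union of discrete valuation rings with a common uniformizer, so it is a discrete valuation ring. Taking norms shows that every nonzero element of $R$ lies in only finitely many maximal ideals. Thus $R$ is a Dedekind domain. It has characteristic zero, so it is excellent.

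Every $\mathbb R$-divisor $\Theta$ on $X=\operatorname{Spec}R$ is the pullback of a unique divisor $\Theta_j$ on $\operatorname{Spec}R_j$ for $j\gg0$. Define
$$\deg\Theta=\frac{\lambda(\operatorname{Nm}_{R_j/R_0}\Theta_j)}{[K_j:K_0]},$$
extending $\lambda$ linearly. This is independent of $j$ and vanishes on principal divisors.

Every prime of $R_j$ over $P_j$ has ramification index at least $n_j$ over $R_0$. So the sum of their residue degrees is at most $[K_j:K_0]/n_j$. Summing over all maximal ideals $\mathfrak P$ of $R$, we get
$$\sum_{\mathfrak P}|\deg\mathfrak P|\le\sum_{j\ge1}\frac{|\lambda(P_j)|}{n_j}\le1.$$

If $D'\ge0$ and $(X,D')$ is lc, then all coefficients of $D'$ lie in $[0,1]$. Hence $|\deg D'|\le1$. But the pullback $D$ of $P_*$ has degree $2$, and it is globally generated because $X$ is affine. ∎
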